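\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_{\mathrm S}}
\newcommand{\qt}{q_T}
\newcommand{\qc}{q_{\rm cut}}
\newcommand{\bb}{{\bf b}}
\newcommand{\T}{{\bf T}}
\newcommand{\res}{{\rm res}}
\newcommand{\LO}{{\rm LO}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf Total azimuthal asymmetries in hard scattering:\\[0.2cm]
half-integer powers of $\as$ and finite odd harmonics}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The azimuthal correlation between a high-mass system and one of its particles is infrared safe, but its integral over the transverse momentum of the system can diverge at fixed order. Resummation is known to remove the divergence. We determine how the resummed result depends on the coupling. For colourless systems and heavy-quark pairs, we derive from the standard matched resummation formula an all-order asymptotic expansion of each total harmonic in powers of $\sqrt{\as}$. Its coefficients are determined by fixed-order quantities, and we give them through $\as^{3/2}$. For $t\bar t$ production we compute the leading coefficient analytically for all even harmonics. We also prove that the soft function of this process is even in the impact parameter to all orders. The odd harmonics are therefore finite at NNLO, and at every higher order at which factorization holds. The QED corrections to the even Drell--Yan harmonics scale as $\alpha/\sqrt{\as}$. In pure QED with massive leptons the asymmetries have a non-zero limit as $\alpha\to0$.
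\end{abstract}

\section{Introduction}

When a system of large mass $M$ is produced in a hadron collision, the direction of its transverse momentum ${\bf q}_T$ is correlated with the momenta of its constituents. Catani, Grazzini and Sargsyan \cite{CGS} observed that the $\cos(n\varphi)$ harmonics of this correlation often diverge at fixed order (f.o.) once they are integrated over $\qt$. The divergences come from the linear polarization of the colliding gluons \cite{Nadolsky,CG} and from soft radiation off coloured final-state particles \cite{CGT}.

Reference \cite{CGS} also showed that the Sudakov form factor makes the integral converge, and it evaluated the $n=2$ harmonic in $t\bar t$ production numerically. Two questions were left open. The first is the perturbative status of such a result, which was presented as an effective lowest-order prediction with no estimate of its accuracy. The second concerns the odd harmonics in heavy-quark ($Q\bar Q$) production. They are finite at next-to-leading order (NLO), but divergences at the next order (NNLO) or beyond could not be excluded.

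Later work has dealt with $\qt$ spectra and with the ingredients of their resummation. Soft-radiation harmonics have been studied for jets \cite{HXYZ}, massive leptons \cite{SZZZ} and heavy-quark photoproduction \cite{HZLZ}. The linear polarization of gluons is known at second order \cite{G2}. The two-loop $Q\bar Q$ soft function is available in azimuthally-averaged \cite{softav} and fully differential \cite{softfd} form. Projections of ${\bf q}_T$ that avoid the divergences were resummed in Ref.~\cite{JS}. To our knowledge, neither question has been answered.

In this paper we answer both, within the resummation framework of Refs.~\cite{CG,CGT}. We write each total harmonic as an exact integral over the impact parameter and expand this integral at small coupling. The result is a series in $\sqrt{\as}$ that takes the place of the divergent f.o.\ series, and we determine which f.o.\ quantities enter each term. We then use the CP invariance of QCD to show that the singular part of the $Q\bar Q$ cross section has no odd harmonics.

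Some of the ideas that we use are known. Larkoski and Thaler found that a Sudakov factor can turn a f.o.\ divergence into a term of order $\sqrt{\as}$, and with Marzani they discussed observables that become independent of the coupling \cite{LT}. In their terminology, the total harmonics are Sudakov safe. The Bessel-weighted moments that we use were introduced for deep-inelastic scattering in Ref.~\cite{BGMP}. The absence of odd harmonics at one loop is known \cite{CGT,CGS,HZLZ}, and exchange relations among two-loop colour correlations were used in Ref.~\cite{Bell}. The new results are the matched all-order expansion with running coupling and colour evolution, its explicit coefficients, and the all-order selection rule.

The outline is the following. Section~\ref{sec:results} states the general results and Sect.~\ref{sec:exa} gives examples. In Sect.~\ref{sec:small} we specify our assumptions and derive the expansion. Section~\ref{sec:QQ} treats the odd and even harmonics in $Q\bar Q$ production, and Sect.~\ref{sec:sum} contains a summary.

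\section{Total asymmetries and their perturbative expansion}
\label{sec:results}

We study the process $h_1h_2\to F(\{p_3,p_4\})+X$, where $F$ is either a colourless system or a $Q\bar Q$ pair with quark mass $m\sim M$. Its Born channels are $c\bar c\to F$, with $c=q,\bar q,g$ and Casimir factors $C_q=C_{\bar q}=C_F$, $C_g=C_A$. The angles $\theta$ and $\varphi$ of $p_3$ are measured in the Collins--Soper frame \cite{CS}. All cross sections are taken at fixed values of $M$, $\theta$ and the rapidity of $F$, away from the pair threshold. We expand in
\begin{equation}
a=\as(M^2)/\pi\;,
\end{equation}
treating the Born couplings and the parton densities at the scale $M$ as given inputs. The symbol $\langle\dots\rangle$ denotes an azimuthal average.

For $n\ge1$, the harmonic with a lower cut on $\qt$ has the f.o.\ expansion
\begin{equation}
\label{fo}
\sigma_n(\qc)\equiv\int_{\qt>\qc}\!\!d\sigma\,\cos(n\varphi)
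=\sum_{k\ge1}a^k\left[P_n^{(k)}(\ell)+o(1)\right],\qquad
\ell=\ln\frac{M^2}{\qc^2}\;,
\end{equation}
where $P_n^{(k)}$ is a polynomial and $o(1)$ vanishes as $\qc\to0$. At NLO,
\begin{equation}
\label{nlo}
P_n^{(1)}(\ell)=\kappa_n\,\ell+\rho_n\;,\qquad \kappa_n=\sum_c\kappa_{n,c}\;,
\end{equation}
and the sum runs over the Born channels. The divergences of Ref.~\cite{CGS} occur when the polynomials are not constant. The physical quantity is the total harmonic $\sigma_n\equiv\sigma_n(0)$. Sine harmonics are treated in the same way.

Our first result is that, under the assumptions listed in Sect.~\ref{sec:res}, {\em $\sigma_n$ has an asymptotic expansion to all orders in $\sqrt a$}. The general term is given in Eq.~(\ref{general}). The expansion starts as follows:
\begin{align}
\label{main}
\sigma_n={}&\sum_c\sqrt{\frac{\pi a}{2C_c}}\;\kappa_{n,c}
+a\left[\rho_n-h_n\kappa_n+\sum_c\frac{1}{C_c}\left(\kappa'_{n,c}+\frac{\beta_0}{3}\,\kappa_{n,c}\right)\right]\nonumber\\
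&+a\sum_c\sqrt{\frac{\pi a}{2C_c}}\left\{\kappa^{(2)}_{n,c}
+\frac{1}{2C_c}\left[\kappa''_{n,c}+\beta_0\kappa'_{n,c}
+\left(\frac{\beta_0^2}{6}-A_c^{(2)}\right)\kappa_{n,c}\right]\right\}+\cO(a^2)\;.
\end{align}
The constants are
\begin{gather}
h_n=\psi(n/2)+\psi(n/2+1)+2\gamma_E\;,\qquad \beta_0=\frac{11C_A-2n_f}{12}\;,\nonumber\\
A_c^{(2)}=\frac{C_c}{2}\left[C_A\left(\frac{67}{18}-\frac{\pi^2}{6}\right)-\frac59\,n_f\right],
\end{gather}
so that $h_2=1$ and $h_4=5/2$. The primes denote derivatives at $\xi=0$ of a function $\kappa_{n,c}(\xi)$. This function is obtained from $\kappa_{n,c}$ by evolving the Born amplitude and the parton densities:
\begin{equation}
\label{evol}
|{\cal M}\rangle\to e^{-\xi\,(\boldsymbol\Gamma^{(1)}+B_c^{(1)}/2)}\,|{\cal M}\rangle\;,\qquad
f\to e^{-\xi\,\hat P}\otimes f\;.
\end{equation}
Here $B_q^{(1)}=-3C_F/2$, $B_g^{(1)}=-2\beta_0$, and $\hat P$ is defined by $df/d\ln\mu^2=a\hat P\otimes f+\cO(a^2)$. The matrix $\boldsymbol\Gamma^{(1)}$ is the one-loop soft anomalous dimension in Eq.~(33) of Ref.~\cite{CGT}, and it vanishes for colourless $F$. Finally, $\kappa^{(2)}_{n,c}$ is a coefficient of the singular NNLO cross section, defined in Eq.~(\ref{kap2}).

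The first term of Eq.~(\ref{main}) amounts to replacing the divergent logarithm $\ell$ in Eq.~(\ref{nlo}) with $\sqrt{\pi/(2aC_c)}$, channel by channel. The first two terms need only NLO information and one-loop anomalous dimensions. The third term does not need the full NNLO calculation, whose non-singular part enters at $\cO(a^2)$.

Our second result concerns $Q\bar Q$ production. At every order at which the cross section factorizes, its singular part satisfies
\begin{equation}
\label{even}
d\sigma^{\rm sing}(-{\bf q}_T)=d\sigma^{\rm sing}({\bf q}_T)\;.
\end{equation}
Hence {\em all the odd harmonics are finite order by order}, and their expansion contains only integer powers of $\as$.

Together with the QED cases discussed below, these results refine the distinction between finite and divergent harmonics of Ref.~\cite{CGS} into the following scaling laws:
\begin{equation}
\label{table}
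\frac{\sigma_n}{\sigma^{\LO}}\sim
\begin{cases}
\as & Q\bar Q,\ n\ \text{odd (finite at every order)}\\
\as^{1/2} & Q\bar Q,\ n\ \text{even};\quad gg\to\text{colourless},\ n=2\\
\alpha\,\as^{-1/2} & \text{QED correction to Drell--Yan},\ n\ \text{even}\\
\alpha^0 & e^+e^-\to\mu^+\mu^-+X\ \text{in QED},\ n\ \text{even}\;.
\end{cases}
\end{equation}

\section{Examples}
\label{sec:exa}

We collect here the leading terms for specific processes. They are derived in Sects.~\ref{sec:small} and \ref{sec:QQ}.

In the gluon fusion channel, let $\sigma(\phi_1,\phi_2)$ be the Born cross section for gluons that are linearly polarized at angles $\phi_1$ and $\phi_2$ to the scattering plane. Its average is $\sigma^{\LO}_{gg}$. With $x_i$ the Born momentum fractions, we define
\begin{equation}
\label{gam}
\cP_i=\frac{\langle\cos(2\phi_i)\,\sigma(\phi_1,\phi_2)\rangle}{\sigma^{\LO}_{gg}}\;,\qquad
\gamma_i=\sum_{j=q,\bar q,g}C_j\int_{x_i}^1\frac{dz}{z}\,\frac{1-z}{z}\,\frac{f_{j/h_i}(x_i/z)}{f_{g/h_i}(x_i)}\;.
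\end{equation}
For a colourless system the contribution of this channel is
\begin{align}
\label{gg2}
\sigma_2&=\sqrt{\frac{\as}{2C_A}}\;\sigma^{\LO}_{gg}\,(\gamma_1\cP_1+\gamma_2\cP_2)+\cO(a)\;,\\
\label{gg4}
\sigma_4&=a\rho_4+2a\sqrt{\frac{\as}{2C_A}}\;\gamma_1\gamma_2\,\langle\cos(4\phi)\,\sigma(\phi,\phi)\rangle+\cO(a^2)\;.
\end{align}
In $\gamma\gamma$, $ZZ$ and $W^+W^-$ production, gluon fusion opens at NNLO. Equation~(\ref{gg2}) then gives a term of relative order $\as^{5/2}$, which is parametrically larger than an N$^3$LO correction.

For a $Q\bar Q$ pair we introduce
\begin{equation}
\beta=\sqrt{1-\frac{4m^2}{M^2}}\;,\qquad
v_t=\frac{t\beta\sin\theta}{\sqrt{1-t^2\beta^2\cos^2\theta}}\;,\qquad v=v_1\;,
\end{equation}
and the functions
\begin{equation}
\label{Un}
U_n(v)=\frac{\Gamma(\frac n2)\,\Gamma(\frac n2+1)}{n!}\,v^n\,{}_2F_1\!\left(\tfrac n2,\tfrac n2+1;n+1;v^2\right),\qquad
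\overline U_n=\int_0^1dt\,U_n(v_t)\;.
\end{equation}
For every even $n$ we find
\begin{align}
\label{QQ}
\sigma_n={}&\sqrt{\frac{\as}{2C_F}}\;\sigma^{\LO}_{q\bar q}\left[C_F\cA_n+N_c\,\cB_n\right]\nonumber\\
&+\sqrt{\frac{\as}{2C_A}}\;\sigma^{\LO}_{gg}\left[C_F\cA_n+N_c\,w_8\,\cB_n+\delta_{n2}\,\cP\,(\gamma_1+\gamma_2)\right]+\cO(a)\;,
\end{align}
where
\begin{align}
\label{AB}
\cA_n&=\frac12\left[(1+\beta^2)(U_n-\overline U_n)-(1-v^2)\,v\,\frac{dU_n}{dv}\right],&
\cB_n&=\frac14\left[(1-\beta^2)U_n+(1+\beta^2)\overline U_n\right],\\
\label{wP}
\cP&=\frac{v^2(1-v^2)}{\dfrac{2}{1-\beta^2\cos^2\theta}-1+2v^2(1-v^2)}\;,&
w_8&=1-\frac{2}{N_c^2-2+N_c^2\beta^2\cos^2\theta}\;.
\end{align}
The case $n=2$ is elementary. With ${\cal L}(x)=\ln[(1+x)/(1-x)]$, we have
\begin{align}
\label{U2}
U_2&=-1-\frac{\ln(1-v^2)}{v^2}\;,\nonumber\\
\overline U_2&=-1+\frac{(1+\beta^2\cos^2\theta)\ln(1-v^2)+\beta(1+\cos^2\theta)\,{\cal L}(\beta)-2\beta\cos\theta\,{\cal L}(\beta\cos\theta)}{\beta^2\sin^2\theta}\;.
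\end{align}

The coefficient of $\sqrt{\as}$ does not vanish identically for any even $n$. At small $\beta$ we have $\overline U_n\simeq U_n/(n+1)$ and $w_8\simeq5/7$. The soft part of the square brackets in Eq.~(\ref{QQ}) becomes
\begin{equation}
\frac{U_n}{4(n+1)}\left[(n+2)N_c\,w-2n^2C_F\right],
\end{equation}
with $w=1$ for $q\bar q$ and $w=w_8$ for $gg$. This is negative in both channels if $n\ge4$. For $n=2$ the two brackets reduce to $v^2/18$ and $v^2(\gamma_1+\gamma_2-11/126)$.

The function $\cA_n$ also governs photon radiation from a massive lepton pair. In neutral-current Drell--Yan production away from the $Z$ resonance, the first-order QED correction to an even harmonic is
\begin{equation}
\label{DY}
\delta\sigma_n=\frac{\alpha}{\sqrt{2C_F\as}}\;\sigma^{\LO}\cA_n+\cO(\alpha)\;.
\end{equation}
The negative power of $\as$ appears because a QED divergence is cut off by the QCD form factor. For $n\ge4$ there is no pure QCD contribution \cite{CGS}, so Eq.~(\ref{DY}) is the leading term of the harmonic.

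In the pure QED process $e^+e^-\to\mu^+\mu^-+X$, with fixed lepton masses and integrated over the pair mass and rapidity, we find instead
\begin{equation}
\label{QED}
\sigma_n=\sigma^{\LO}\,\frac{K_n}{K_0}+\cO(\alpha)\;.
\end{equation}
Here $K_n$ is the $n$-th Fourier coefficient of the one-photon radiation pattern, defined in Sect.~\ref{sec:qed}.

\section{The small-$\qt$ region}
\label{sec:small}

\subsection{A sum rule in impact-parameter space}

For $n\ge1$ the integral $\int_0^\infty dx\,J_n(x)/x=1/n$ converges absolutely. We define the Bessel-weighted moment
\begin{equation}
\label{X}
X_n(L)=\frac n2\int d\sigma\;J_n(b\qt)\cos(n\varphi)\;,\qquad
L=\ln\frac{b^2M^2}{b_0^2}\;,\quad b_0=2e^{-\gamma_E}\;.
\end{equation}
For any absolutely integrable $d\sigma$ we can exchange the integrations over $L$ and over the events. This gives the exact sum rule
\begin{equation}
\label{sumrule}
\sigma_n=\int_{-\infty}^{+\infty}dL\;X_n(L)\;.
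\end{equation}
Since $J_n(b\qt)=\cO(\qt^n)$, the integrand is finite at each perturbative order. The f.o.\ divergences are located entirely at the endpoint $L\to+\infty$.

Let $X_n^{(k)}$ and $\sigma_n^{(k)}(\qc)$ be the coefficients of $a^k$. The same exchange of integrations gives
\begin{equation}
\label{cum}
\int_{-\infty}^{L}dL'\,X_n^{(k)}(L')=n\int_0^\infty\frac{dx}{x}\,J_n(x)\;\sigma_n^{(k)}(\qc=x/b)\;.
\end{equation}
We insert Eq.~(\ref{fo}), with $\ell=L-\ln(x^2/b_0^2)$. The difference $\sigma_n^{(k)}-P_n^{(k)}$ vanishes at fixed $x$ as $b\to\infty$, and for $bM>1$ it is bounded by a polynomial in $|\ln x|$. By dominated convergence it drops out, so that
\begin{equation}
\label{cum2}
\int_{-\infty}^{L}dL'\,X_n^{(k)}(L')=F_n(-\partial_L)\,P_n^{(k)}(L)+o(1)\qquad(L\to+\infty)\;.
\end{equation}
The function $F_n$ is a standard Bessel integral:
\begin{equation}
F_n(s)=n\int_0^\infty\frac{dx}{x}\,J_n(x)\left(\frac{x}{b_0}\right)^{2s}
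=e^{2\gamma_Es}\,\frac{n\,\Gamma(n/2+s)}{2\,\Gamma(n/2+1-s)}=1+h_ns+\cO(s^2)\;.
\end{equation}

At large $L$ the coefficient $X_n^{(k)}$ equals a polynomial $X_n^{\res(k)}(L)$, which comes from the singular terms, plus power corrections in $1/(bM)$. At small $b$ it is $\cO(b^n)$. The difference $r_n^{(k)}=X_n^{(k)}-\Theta(L)X_n^{\res(k)}$ is thus integrable over all $L$. Its integral is the constant term of the polynomial in Eq.~(\ref{cum2}):
\begin{equation}
\label{fp}
\hat\rho_n^{(k)}\equiv\int dL\;r_n^{(k)}(L)=F_n(-\partial_\ell)\,P_n^{(k)}(\ell)\Big|_{\ell=0}\;.
\end{equation}
In particular, $X_n^{\res(1)}=\kappa_n$ and $\hat\rho_n^{(1)}=\rho_n-h_n\kappa_n$. The finite parts $\hat\rho_n^{(k)}$ can therefore be read from an ordinary f.o.\ calculation with a cut on $\qt$.

\subsection{The resummed component}
\label{sec:res}

We recall the resummation formula of Refs.~\cite{CG,CGT}. The singular cross section is $d\sigma^{\rm sing}/d^2{\bf q}_T=(2\pi)^{-2}\int d^2\bb\,e^{i\bb\cdot{\bf q}_T}\,W(\bb)$, with
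\begin{equation}
\label{W}
W(\bb)=\sum_cS_c(L)\;{\rm Tr}\!\left[{\bf H}_c\,{\bf V}^\dagger{\bf D}\,{\bf V}\right](C\otimes f)_1\,(C\otimes f)_2\;.
\end{equation}
In terms of the running coupling $a_t=\as(M^2e^{-t})/\pi$, the evolution factors are
\begin{equation}
\ln S_c=-\int_0^Ldt\left[A_c(a_t)\,t+B_c(a_t)\right],\qquad
{\bf V}=\overline P\exp\left\{-\int_0^Ldt\;\boldsymbol\Gamma(a_t)\right\}.
\end{equation}
The functions $A_c$, $B_c$ and $\boldsymbol\Gamma$ are power series that start at first order, and $A_c^{(1)}=C_c$. The hard factor ${\bf H}_c$ includes the Born cross section and is a series in $a$. The parton densities are evaluated at the scale $b_0/b$, and ${\bf D}$ and $C$ are series in $a_L$.

The azimuth $\phi_b$ of $\bb$, measured from ${\bf p}_{T3}$, enters in only two places. One is the soft matrix ${\bf D}=1+a_L{\bf D}^{(1)}(\phi_b)+\dots$. The other is the gluon coefficient function, whose transverse indices are contracted with those of ${\bf H}_g$:
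\begin{equation}
\label{Cg}
C_{gj}^{kl}=\delta^{kl}\,C_{gj}+(\delta^{kl}-2\hat b^k\hat b^l)\,G_{gj}\;,\qquad
G_{gj}=a_L\,C_j\,\frac{1-z}{z}+\cO(a_L^2)\;.
\end{equation}
For colourless $F$ we have ${\bf V}={\bf D}=1$. Since $\langle\cos(n\phi_b)\,e^{-i\bb\cdot{\bf q}_T}\rangle=(-i)^nJ_n(b\qt)\cos(n\varphi)$, the resummed part of the moment is
\begin{equation}
\label{Xres}
X_n^{\res}(L)=\frac n2\,i^n\,\langle\cos(n\phi_b)\,W(\bb)\rangle\;.
\end{equation}
Its value at $L=0$ defines the last coefficient that appears in Eq.~(\ref{main}):
\begin{equation}
\label{kap2}
X_n^{\res}(0)=\sum_c\left[a\,\kappa_{n,c}+a^2\kappa^{(2)}_{n,c}+\cO(a^3)\right].
\end{equation}

We set $\lambda=aL$ and fix a positive $\lambda_0<1/\beta_0$. Our assumptions are those of a matched resummed calculation.
\begin{itemize}
\item[$i)$] Equation~(\ref{W}) gives the singular terms. It is established through NNLO, while at higher orders it presumes that violations of collinear factorization \cite{CdFR} do not modify it (see Ref.~\cite{CGT}). The input parton densities are regular enough that their evolution is smooth for $0\le\lambda\le\lambda_0$.
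\item[$ii)$] The integral of $|X_n^{\res}|$ over $L>\lambda_0/a$ vanishes faster than any power of $a$.
\item[$iii)$] The non-singular terms can be treated at fixed order. That is, the remainder $r_n=X_n-\Theta(L)X_n^{\res}$ satisfies $\int dL\,|r_n-\sum_{k\le N}a^kr_n^{(k)}|=\cO(a^{N+1})$.
\end{itemize}

Condition $ii)$ holds if the $b$ integral is cut off before the Landau pole, or if the coupling is frozen and a non-perturbative damping factor is included. The reason is that $S_c$ is already of order $e^{-C_c\lambda_0^2/(2a)}$ or smaller at $\lambda=\lambda_0$. For $\lambda\le\lambda_0$, corrections proportional to powers of $\Lambda_{\rm QCD}b$ are also exponentially small in $1/a$.

Condition $iii)$ holds by construction in additive matching at order $N$. There one adds $\Theta(L)\,\delta X(L)$ to the f.o.\ result, where $\delta X$ is $X_n^{\res}$ minus its expansion through $a^N$. It also holds if this term is replaced by $\delta X(\ln(1+e^L))$ with $\delta X(0)=0$, as in Ref.~\cite{BCFG}. Indeed, the argument changes by at most $e^{-|L|}$, and the derivative of $\delta X$ is bounded by $a^{N+1}$ times a polynomial in $L$.

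We now extract the dependence of Eq.~(\ref{W}) on $a$ at fixed $\lambda$. The ratio $\hat a=a_L/a$ obeys $d\hat a/d\lambda=\beta_0\hat a^2+\cO(a)$. It is a smooth function of $(a,\lambda)$, and it equals $1/(1-\beta_0\lambda)$ at $a=0$. The matrix ${\bf V}$ and the parton densities solve linear equations in $\lambda$ with smooth coefficients. The only factor that is not smooth at $a=0$ comes from the term $A_c^{(1)}$ in $\ln S_c$. Moreover, the dependence on $\phi_b$ starts at $\cO(a_L)$. Therefore, at any logarithmic accuracy,
\begin{equation}
\label{form}
X_n^{\res}=a\sum_ce^{\,g_c(\lambda)/a}\,R_{n,c}(a,\lambda)\;,\qquad
g_c(\lambda)=\frac{C_c}{\beta_0^2}\left[\beta_0\lambda+\ln(1-\beta_0\lambda)\right],
\end{equation}
where $R_{n,c}$ is smooth for small $a\ge0$ and $0\le\lambda\le\lambda_0$.

At $a=0$ we use the variable $\xi=-\ln(1-\beta_0\lambda)/\beta_0$. The terms $B_c^{(1)}$ and $\boldsymbol\Gamma^{(1)}$ and the evolution of the parton densities produce the replacements in Eq.~(\ref{evol}). The factor $\hat a$ from the coupling in ${\bf D}$ or $G$ equals $d\xi/d\lambda$. The term $A_c^{(2)}$ contributes $-A_c^{(2)}\xi^2/2+\cO(\xi^3)$ to $\ln S_c$, and the two-loop running of the coupling contributes at $\cO(\xi^3)$. Hence
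\begin{equation}
\label{R0}
R_{n,c}(0,\lambda)\,d\lambda=\kappa_{n,c}(\xi)\left[1-\tfrac12A_c^{(2)}\xi^2+\cO(\xi^3)\right]d\xi\;,\qquad
\partial_aR_{n,c}(0,0)=\kappa^{(2)}_{n,c}\;.
\end{equation}

The collinear coefficients follow directly from Eq.~(\ref{Cg}). Gluon $i$ has the polarization matrix $\frac12\delta^{kl}-a\gamma_i(\hat b^k\hat b^l-\frac12\delta^{kl})$. Inserting it in Eq.~(\ref{Xres}), the term linear in $\gamma_i$ gives
\begin{equation}
\label{kcoll}
\kappa^{\rm coll}_{n,g}=\delta_{n2}\;\sigma^{\LO}_{gg}\,(\gamma_1\cP_1+\gamma_2\cP_2)\;.
\end{equation}
For colourless $F$, the $n=4$ harmonic first arises from the product $\gamma_1\gamma_2$. We then have $\kappa_{4,g}(\xi)=0$ and $\kappa^{(2)}_{4,g}=2\gamma_1\gamma_2\langle\cos(4\phi)\,\sigma(\phi,\phi)\rangle$. With these values Eq.~(\ref{main}) reduces to Eqs.~(\ref{gg2}) and (\ref{gg4}).

\subsection{Expansion at small coupling}

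The sum rule, Eq.~(\ref{fp}) and conditions $ii)$ and $iii)$ give
\begin{equation}
\label{split}
\sigma_n=\sum_{k=1}^Na^k\hat\rho_n^{(k)}+\sum_c\int_0^{\lambda_0}d\lambda\;e^{\,g_c(\lambda)/a}\,R_{n,c}(a,\lambda)+\cO(a^{N+1})\;.
\end{equation}
We evaluate the integral by Laplace's method. The function $-2g_c/(C_c\lambda^2)$ is analytic, increasing, and equal to 1 at $\lambda=0$. The equation $g_c=-C_cu^2/2$ therefore defines a smooth, monotonic change of variable $u(\lambda)$. Let $\widetilde R^{\,ij}_{n,c}$ be the Taylor coefficient of $a^iu^j$ in $R_{n,c}\,d\lambda/du$.

By Taylor's theorem, omitting the terms with $2i+j>2N$ leaves a remainder bounded by a constant times $(\sqrt a+u)^{2N+1}$. Its integral with the weight $e^{-C_cu^2/(2a)}$ is $\cO(a^{N+1})$. In the retained terms we can extend the $u$ integration to infinity, with an exponentially small error. The Gaussian integrals give, for every $N$,
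\begin{equation}
\label{general}
\sigma_n=\sum_{k=1}^Na^k\hat\rho_n^{(k)}
+\frac12\sum_c\sum_{2i+j\le2N}\Gamma\!\left(\frac{j+1}{2}\right)\left(\frac{2a}{C_c}\right)^{\frac{j+1}{2}}a^i\,\widetilde R^{\,ij}_{n,c}+\cO(a^{N+1})\;.
\end{equation}
This is the all-order expansion announced in Sect.~\ref{sec:results}.

To obtain its first terms, we write $g_c=-(C_c/\beta_0^2)(\beta_0\xi-1+e^{-\beta_0\xi})$ and invert the relation between $u$ and $\xi$:
\begin{equation}
\xi=u+\frac{\beta_0}{6}\,u^2+\frac{\beta_0^2}{36}\,u^3+\cO(u^4)\;.
\end{equation}
Suppressing the labels $n$ and $c$, Eq.~(\ref{R0}) then gives
\begin{gather}
\widetilde R^{00}=\kappa\;,\qquad
\widetilde R^{01}=\kappa'+\frac{\beta_0}{3}\,\kappa\;,\qquad
\widetilde R^{10}=\kappa^{(2)}\;,\nonumber\\
\widetilde R^{02}=\frac12\left[\kappa''+\beta_0\kappa'+\left(\frac{\beta_0^2}{6}-A^{(2)}\right)\kappa\right].
\end{gather}
Equation~(\ref{general}) with $N=1$ is thus Eq.~(\ref{main}).

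The expansion fixes the accuracy of a resummed calculation. The coefficient of $a^N$ needs $\hat\rho_n^{(N)}$ and the terms of $R_{n,c}$ through $a^{N-1}$. The coefficient of $a^{N+1/2}$ needs in addition the term $a^N$ of $R_{n,c}(a,0)$, but no new non-singular contribution. A complete next-to-leading logarithmic (NLL) calculation matched to NLO contains $R_{n,c}(0,\lambda)$ and $\hat\rho_n^{(1)}$. It therefore has the correct first two terms, and its relative error is $\cO(\as)$ whenever the leading coefficient is non-zero. No coefficient depends on the treatment of the Landau pole or on the non-perturbative form factor.

We can perform two checks. If we replace $M^2$ with $M^2e^{-\delta}$ in the logarithms, then $\rho_n\to\rho_n+\kappa_n\delta$ and $B_c^{(1)}\to B_c^{(1)}+C_c\delta$. The two shifts cancel in the second term of Eq.~(\ref{main}), as they must.

For the second check we use one-loop running, set $A^{(2)}=\kappa^{(2)}=0$, and take a single eigenmode of the evolution, $\kappa(\xi)=\kappa\,e^{s\beta_0\xi}$. With $z=C_c/(\beta_0^2a)$ and ${\rm Re}\,s<z$, the integral converges up to the Landau pole and can be computed exactly:
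\begin{equation}
\label{exact}
\int dL\,X_n^{\res}=\frac{\kappa}{\beta_0}\int_0^1dx\;x^{z-s-1}e^{z(1-x)}
=\frac{\kappa}{\beta_0}\sum_{k\ge0}\frac{z^k}{(z-s)(z-s+1)\cdots(z-s+k)}\;.
\end{equation}
At $s=0$ the sum is $1/z$ times a function whose expansion is classical \cite{Knuth}:
\begin{equation}
\sqrt{\frac{\pi z}{2}}+\frac13+\frac1{12}\sqrt{\frac{\pi}{2z}}+\cO(1/z)\;.
\end{equation}
This reproduces the leading term of Eq.~(\ref{main}) and its terms proportional to $\beta_0\kappa$ and $\beta_0^2\kappa$.

\subsection{QED radiation}
\label{sec:qed}

At first order in $\alpha$, Drell--Yan production of massive leptons is described by Eq.~(\ref{W}) with an abelian soft factor \cite{BRT}. We make the same assumptions as before. The dependence on $\phi_b$ now starts at order $\alpha\,a^0$, so the prefactor $a$ in Eq.~(\ref{form}) is replaced by $\alpha/\pi$. The lepton pair is neutral, and the abelian version of Eq.~(\ref{ksoft}) below gives $R_{n,c}(0,0)=\sigma_c^{\LO}\cA_n$ for even $n$. The leading term of Eq.~(\ref{general}), multiplied by $\alpha/(\pi a)$, is Eq.~(\ref{DY}).

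In $e^+e^-\to\mu^+\mu^-+X$ all the charged particles are massive, and there are no double logarithms at $\qt\ll m_e$. Setting $a=\alpha/\pi$, the probability of one soft emission is
\begin{equation}
dw=a\,\frac{d\qt^2}{\qt^2}\,\frac{d\varphi}{2\pi}\,K(\varphi)\;,\qquad K_n=\langle\cos(n\varphi)\,K(\varphi)\rangle\;.
\end{equation}
Here $K\ge0$ is the abelian version of the rapidity integral in Eq.~(\ref{dw}), with $m_e\neq0$. Soft photons exponentiate \cite{YFS}. Up to power corrections in $1/(bm_e)$, this gives
\begin{equation}
W(\bb)=\sigma^{\LO}\,[1+\cO(a)]\,\exp\Big\{-aK_0L+a\sum_{n\ge1}\frac4n\,(-i)^nK_n\cos(n\phi_b)\Big\}\;,
\end{equation}
where the prefactor does not depend on $\bb$. It follows that
\begin{equation}
X_n^{\res}=\sigma^{\LO}\,[aK_n+\cO(a^2)]\,e^{-aK_0L}\;.
\end{equation}
The integral over $L>0$ gives Eq.~(\ref{QED}), since the remainder is $\cO(a)$ by condition $iii)$. For even $n$, $K_n$ tends to $\cA_n$ as $m_e/M\to0$, so it does not vanish identically.

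The function $X_n^{\res}$ is here a pure power of $b$, and the spectrum $d\sigma_n/d\qt^2$ behaves as $(\qt^2)^{aK_0-1}$. The finiteness of the total harmonics thus carries over to pure QED, as anticipated in Ref.~\cite{CGS}, but the suppression $\qt^n$ found there for QCD does not.

\section{Azimuthal asymmetries in $Q\bar Q$ production}
\label{sec:QQ}

\subsection{Absence of singular odd harmonics}

The collinear tensor in Eq.~(\ref{Cg}) is even in $\bb$. Odd harmonics could therefore come only from the soft factor. This factor is a correlator of Wilson lines \cite{Li,JS}:
\begin{gather}
\label{S}
{\bf S}(x)=\langle0|\,\overline T[{\bf O}^\dagger(x)]\;T[{\bf O}(0)]\,|0\rangle\;,\qquad
{\bf O}={\bf Y}_1{\bf Y}_2{\bf Y}_3{\bf Y}_4\;,\nonumber\\
{\bf Y}_i(x)=P\exp\left\{ig\int d\tau\;p_i\cdot A^d(x+\tau p_i)\,\T_i^d\right\}.
\end{gather}
The integration range is $\tau<0$ for the incoming partons $i=1,2$, and $\tau>0$ for $Q$ and $\bar Q$ ($i=3,4$). The matrix ${\bf S}$ acts on the colour-singlet states of the four partons.

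We work in the rest frame of the Born process and set $x=(-i\delta,\bb,0)$, where $\delta>0$ regulates the rapidity divergences \cite{LNZ}. The soft factor in Eq.~(\ref{W}) is obtained from ${\bf S}$ by multiplication with renormalization and evolution factors that do not depend on $\phi_b$. It is thus sufficient to prove that ${\bf S}$ is even in $\bb$.

Let a bar denote the reversal of the spatial components of a vector. In our frame,
\begin{equation}
\label{bar}
\bar p_1=p_2\;,\qquad\bar p_3=p_4\;,\qquad\bar x=(-i\delta,-\bb,0)\;.
\end{equation}
In the Gell-Mann basis the generators satisfy $-(t^d)^T=\eta_d\,t^d$, with $\eta_d=\pm1$ and no sum over $d$. The CP transformation acts on the gluon field as $A^d_\mu(x)\to\eta_dA^{d\,\mu}(\bar x)$. It is unitary, it preserves time ordering, and it leaves the perturbative vacuum and the regulators invariant.

We define a linear map $\Pi$ on the colour space. It exchanges the indices of partons 1 and 2, exchanges those of partons 3 and 4, and multiplies by $\eta_d$ for each gluon index $d$. Clearly $\Pi^2=1$. The colour charges of a quark and an antiquark are the matrices $t^d$ and $\eta_dt^d$, and the structure constants obey $\eta_d\eta_e\eta_ff^{def}=f^{def}$. In both Born channels this gives
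\begin{equation}
\label{Pi}
\Pi\,\T_1^d\,\Pi=\eta_d\,\T_2^d\;,\qquad\Pi\,\T_3^d\,\Pi=\eta_d\,\T_4^d\;.
\end{equation}

By Eqs.~(\ref{bar}) and (\ref{Pi}), CP maps ${\bf Y}_1(x)$ to $\Pi\,{\bf Y}_2(\bar x)\,\Pi$ and ${\bf Y}_3(x)$ to $\Pi\,{\bf Y}_4(\bar x)\,\Pi$, and vice versa. The four lines act on different colour indices, so their order in ${\bf O}$ is immaterial. We conclude that
\begin{equation}
\label{CP}
{\bf S}(x)=\Pi\;{\bf S}(\bar x)\;\Pi\;.
\end{equation}

It remains to evaluate $\Pi$ on the singlet states. In the $q\bar q$ channel these are spanned by $\delta_{i_1i_2}\delta_{i_3i_4}$ and $\delta_{i_1i_3}\delta_{i_2i_4}$, and both tensors are invariant under the double exchange. In the $gg$ channel a basis is given by $\delta^{de}\delta_{ij}$, $(t^dt^e)_{ij}$ and $(t^et^d)_{ij}$. The first tensor is invariant. For the second,
\begin{equation}
\Pi:\quad(t^dt^e)_{ij}\;\longmapsto\;\eta_d\eta_e\,(t^et^d)_{ji}
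=\eta_d\eta_e\left[(t^d)^T(t^e)^T\right]_{ij}=(t^dt^e)_{ij}\;,
\end{equation}
and the same computation applies to the third.

Thus $\Pi$ is the {\em identity} on the singlet space of both channels. Equation~(\ref{CP}) becomes ${\bf S}(x)={\bf S}(\bar x)$, and to all orders
\begin{equation}
\label{Deven}
{\bf D}(\phi_b+\pi)={\bf D}(\phi_b)\;.
\end{equation}
It follows that $W(-\bb)=W(\bb)$, which proves Eq.~(\ref{even}). For odd $n$ we have $X_n^{\res}=0$, and all the polynomials $P_n^{(k)}$ are constant. In particular, the NNLO divergence of the $n=1$ harmonic that was contemplated in Ref.~\cite{CGS} does not occur. At higher orders, an odd harmonic can diverge only through a violation of the factorized form (\ref{W}).

Equation~(\ref{Deven}) is a matrix identity, and its proof does not involve the hard amplitude. It therefore holds for polarized heavy quarks, and also if the hard interaction violates CP. The proof does require Eq.~(\ref{bar}), so it does not apply to unequal masses or to associated production such as $t\bar tH$.

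The conclusion extends to any bounded weight that changes sign under $\varphi\to\varphi+\pi$. An example is the sign of $p_{T3}^2-p_{T4}^2={\bf q}_T\cdot({\bf p}_{T3}-{\bf p}_{T4})$. The asymmetry between events with $p_{T,t}>p_{T,\bar t}$ and events with $p_{T,t}<p_{T,\bar t}$ is thus finite at every order at which Eq.~(\ref{W}) holds, with no cut on $\qt$.

\subsection{Coefficients of the even harmonics}

We finally derive Eq.~(\ref{QQ}). A soft gluon with momentum $k$, rapidity $\eta$ and azimuth $\phi$ (measured from ${\bf p}_{T3}$) is emitted with the weight
\begin{equation}
\label{dw}
dw=a\,\frac{dk_T^2}{k_T^2}\,\frac{d\phi}{2\pi}\int d\eta\,\Big(-\frac14\sum_{i,j}\T_i\cdot\T_j\;\Omega_{ij}\Big)\;,\qquad
\Omega_{ij}=\frac{k_T^2\;p_i\cdot p_j}{(p_i\cdot k)(p_j\cdot k)}\;,
\end{equation}
and ${\bf q}_T=-{\bf k}_T$. We need the coefficients $\omega_{ij}=\int d\eta\,\langle\cos(n\phi)\,\Omega_{ij}\rangle$ for even $n\ge2$. Since $\Omega_{12}$ is constant, $\omega_{12}=0$.

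If we measure $\eta$ from the rapidity of $p_3$, then $\Omega_{13}$ and $\Omega_{23}$ equal $e^{\pm\eta}/(\cosh\eta-v\cos\phi)$. The rapidity integral converges after the azimuthal projection, and we can replace $e^{\pm\eta}$ with $\cosh\eta$. We expand in $v$ and use, for $l=n+2j$,
\begin{equation}
\langle\cos^l\!\phi\,\cos(n\phi)\rangle=\frac{2^{-l}\,l!}{j!\,(n+j)!}\;,\qquad
\int\frac{d\eta}{\cosh^l\eta}=\frac{\sqrt\pi\;\Gamma(l/2)}{\Gamma((l+1)/2)}\;.
\end{equation}
The duplication formula for the Gamma function gives
\begin{equation}
\label{w13}
\omega_{13}=\omega_{23}=\sum_{j\ge0}\frac{\Gamma(n/2+j)\,\Gamma(n/2+j+1)}{j!\,(n+j)!}\;v^{n+2j}=U_n(v)\;.
\end{equation}
The coefficients $\omega_{14}$ and $\omega_{24}$ have the same value, because $n$ is even.

We apply the same expansion to a squared denominator, using $\int d\eta\,\cosh^{-l-2}\eta=\frac{l}{l+1}\int d\eta\,\cosh^{-l}\eta$. We obtain
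\begin{equation}
\label{sq}
\int d\eta\left\langle\frac{\cos(n\phi)}{(\cosh\eta-v\cos\phi)^2}\right\rangle=v\,\frac{dU_n}{dv}\;,\qquad
\omega_{33}=\omega_{44}=(1-v^2)\,v\,\frac{dU_n}{dv}\;.
\end{equation}

For $\omega_{34}$ we combine the denominators:
\begin{equation}
\frac{1}{(p_3\cdot k)(p_4\cdot k)}=\frac12\int_{-1}^1\frac{dt}{(p_t\cdot k)^2}\;,\qquad
p_t=\frac{1+t}{2}\,p_3+\frac{1-t}{2}\,p_4\;.
\end{equation}
The vector $p_t$ has squared transverse mass $M^2(1-t^2\beta^2\cos^2\theta)/4$, and the ratio of its transverse momentum to its transverse mass is $|v_t|$. We also have $p_3\cdot p_4=M^2(1+\beta^2)/4$ and $d\ln v_t/d\ln t=1/(1-t^2\beta^2\cos^2\theta)$. Equation~(\ref{sq}) and an integration by parts then give
\begin{equation}
\omega_{34}=(1+\beta^2)\int_0^1dt\;t\,\frac{d}{dt}U_n(v_t)=(1+\beta^2)\,(U_n-\overline U_n)\;.
\end{equation}

Colour conservation implies $(\T_1+\T_2)\cdot(\T_3+\T_4)=-(\T_3+\T_4)^2$, and $2\,\T_3\cdot\T_4=(\T_3+\T_4)^2-2C_F$. Therefore
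\begin{align}
\label{ksoft}
-\frac14\sum_{i,j}\T_i\cdot\T_j\,\omega_{ij}
&=\frac{C_F}{2}\,(\omega_{34}-\omega_{33})+\frac{(\T_3+\T_4)^2}{4}\,(2U_n-\omega_{34})\nonumber\\
&=C_F\,\cA_n+(\T_3+\T_4)^2\,\cB_n\;.
\end{align}
The soft part of $\kappa_{n,c}$ is the Born expectation value of this operator. For a lepton pair we replace $C_F$ with 1 and $(\T_3+\T_4)^2$ with 0, which leaves $\cA_n$.

In the $q\bar q$ channel the pair is a colour octet, so $(\T_3+\T_4)^2=N_c$. In the $gg$ channel the Born amplitude is the abelian amplitude times a factor proportional to $\{t^d,t^e\}+\beta\cos\theta\,[t^d,t^e]$. This colour tensor has squared norm $C_F(N_c^2-2+N_c^2\beta^2\cos^2\theta)$, of which the singlet component $\delta^{de}/N_c$ accounts for $2C_F$. The octet fraction is thus $w_8$ in Eq.~(\ref{wP}).

The colour tensor does not depend on the gluon polarizations. The polarized cross section therefore has the Breit--Wheeler form \cite{BW}:
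\begin{equation}
\sigma(\phi_1,\phi_2)\propto\frac{1}{1-\beta^2\cos^2\theta}-\left[\cos(\phi_1-\phi_2)-2v^2\cos\phi_1\cos\phi_2\right]^2\;.
\end{equation}
Inserting it in Eq.~(\ref{gam}), we find $\cP_1=\cP_2=\cP$. Equations~(\ref{kcoll}) and (\ref{ksoft}) now give $\kappa_{n,c}$ completely, and the first term of Eq.~(\ref{main}) becomes Eq.~(\ref{QQ}).

For $n=2$ the series (\ref{w13}) is $\sum_jv^{2j+2}/(j+2)$, which gives $U_2$ in Eq.~(\ref{U2}). The expression for $\overline U_2$ follows from $1-v_t^2=(1-t^2\beta^2)/(1-t^2\beta^2\cos^2\theta)$ and
\begin{align}
\int_0^1\frac{dt}{t^2}\,\ln(1-t^2x^2)&=-\ln(1-x^2)-x\,{\cal L}(x)\;,\nonumber\\
\int_0^1dt\,\ln(1-t^2x^2)&=\ln(1-x^2)-2+\frac{{\cal L}(x)}{x}\;.
\end{align}

\section{Summary}
\label{sec:sum}

We have studied the total azimuthal harmonics that diverge in f.o.\ perturbation theory. For colourless systems and heavy-quark pairs, their resummed values have an asymptotic expansion in $\sqrt{\as}$, whose coefficients are determined by f.o.\ quantities. We have given the general term and the explicit form of the first three. A complete NLL+NLO calculation has relative error $\cO(\as)$, and the next term can be added without the non-singular NNLO cross section.

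In $Q\bar Q$ production the even harmonics start at order $\sqrt{\as}$, with the analytic coefficient in Eq.~(\ref{QQ}). The odd harmonics have no singular terms, because CP reverses the impact parameter and acts trivially on the colour states of the Born process. In QED, the same sum rule leads to corrections of order $\alpha/\sqrt{\as}$ in the Drell--Yan process, and to asymmetries of order $\alpha^0$ in lepton collisions.

The all-order statements about cross sections rest on the assumptions of Sect.~\ref{sec:res}. We have not treated jets, for which we have not established Eq.~(\ref{form}). We have also not evaluated $\rho_n$ and $\kappa_{n,c}^{(2)}$ for $t\bar t$ production, and we report no numerical predictions. The matching term and the soft anomalous dimension were both found to have large effects in Ref.~\cite{CGS}. Both enter the second term of Eq.~(\ref{main}), so this term should be included in any comparison with LHC data.

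\end{document}
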